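\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathrm{T}^1}
\newcommand{\Sn}{S^\bullet_\gamma}
\newcommand{\Sb}{S^\circ_\gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\term}[1]{{\bf #1}}

\begin{document}

\title{Divide monodromies and the reversal of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Liechti showed that the monodromies of divides on orientable 2-orbifolds are precisely the products of two antitwists that veer in opposite directions. We give a short proof. Every face of the divide is modelled on a strictly convex region of the plane, and an antitwist becomes the map that reverses the chords of these regions. The fibration theorem of A'Campo and Ishikawa is not used, but is obtained along the way.
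\end{abstract}

\maketitle

\section{Introduction}

A \term{divide} is a system of curves that cuts a surface, or a 2-orbifold, into discs coloured like a chessboard. Its tangent vectors form a fibred link in the unit tangent bundle. For geodesics this goes back to Birkhoff~\cite{Birkhoff}, whose sections of the geodesic flow were taken up by Fried~\cite{Fried}. For arbitrary curves it is due to A'Campo on the disc~\cite{ACampo} and to Ishikawa on other surfaces~\cite{Ishikawa}. Both obtain the fibration by complexifying a Morse function.

Dehornoy and Liechti~\cite{DL} tiled the fibre by squares and factored the monodromy into two orientation-reversing maps, called \term{antitwists}, that are affine on cylinders. The purpose of this note is to give a simpler proof of their theorem. The terms are defined in Section~\ref{S:defi}.

\begin{theorem}[{\cite[Theorem 1.1]{DL}}]\label{T:main}
The link of a divide~$\gamma$ on a closed oriented 2-orbifold is fibred, with fibre the divide surface~$\Sn$. The monodromy is the product~$\tau_v\circ\tau_h$ of a right-veering vertical antitwist and a left-veering horizontal antitwist. On the cylinder associated with a face, the exponent is the order of the cone point in this face, or~$1$ if there is none.
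\end{theorem}

Since the exponents are explicit, the converse follows quickly.

\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{T:converse}
On any Ba'cfi-tiled surface, any product of a right-veering vertical antitwist and a left-veering horizontal antitwist is conjugate to a divide monodromy.
\end{theorem}

The idea is to run Birkhoff's construction without a metric on the orbifold. We model each face separately on a strictly convex plane region, with bulging sides. This is possible for every face, monogons and bigons included. A tangent vector then moves in a straight line across a black face, then across a white one, and so on. Strict convexity makes this motion continuous and stops it exactly on the link, so the motion is itself the open book. The monodromy appears as the product of two involutions: reverse the black chords, then reverse the white chords. These are the two antitwists.

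The proof in~\cite{DL} starts from the theorem of A'Campo and Ishikawa, smooths two fibres near the double points, and isotopes the sides of the tiles from one fibre to the other. Here there is no Morse function, no smoothing and no isotopy in the 3-manifold, and the same argument covers faces with and without a cone point. We rely only on basic surface topology.

Several ingredients are borrowed. The tiling, the splitting into two half-return maps and the construction for the converse come from~\cite{DL}, and the count in Proposition~\ref{P:antitwist} is the counterpart of their computation for a vertical side. A'Campo~\cite{ACampoReal} already used the map $v\mapsto -v$ to write monodromies as products of two involutions. For geodesic divides, Marty~\cite{Marty} follows the flow one face at a time, and Dehornoy and Ozbagci~\cite{DO} identify Birkhoff's open book with that of A'Campo and Ishikawa under a convexity assumption on the metric. Finally, the annulus of chords of a convex region is the phase space of Birkhoff's billiard~\cite{Billiard}. What we add is the use of independent, strictly convex models.

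Sections~\ref{S:defi} and~\ref{S:tiles} set up the objects that occur in the statements. Theorem~\ref{T:main} is proved in Section~\ref{S:chords} and Theorem~\ref{T:converse} in Section~\ref{S:converse}.

\section{Definitions}\label{S:defi}

\subsection{Divides and their monodromies}
Let $\OO$ be a closed connected oriented Riemannian 2-orbifold. We view~$\U\OO$ as the space of tangent directions, so that diffeomorphisms act on it, and we write $\sigma(v)=-v$.

A \term{divide} is a finite collection~$\gamma$ of closed curves in general position whose complementary regions, the \term{faces}, are discs, coloured black and white so that the colour changes across every edge. It avoids the cone points, except that near a cone point of order~$2$ it may be the quotient of two crossing lines by~$\pm\id$. Such points and the double points are the \term{vertices}. We keep two conventions that are implicit in~\cite{DL}: a disc contains at most one cone point, and $\gamma$ has at least one vertex (otherwise there are no tiles). For a face~$F$, let $k(F)$ be its number of sides and $n(F)$ the order of its cone point, with $n(F)=1$ if there is none.

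The \term{divide link}~$L\subset\U\OO$ is the set of vectors tangent to~$\gamma$. Any other vector based on~$\gamma$ points strictly into one face, which we say it \term{enters}. The \term{divide surface}~$\Sn$ consists of~$L$, the vectors that enter a black face, and all vectors based at vertices. Its boundary is~$L$. Exchanging the colours gives the surface $\Sb=\sigma(\Sn)$.

\begin{definition}\label{D:monodromy}
Let $f$ be a homeomorphism of~$\Sn$ that fixes~$L$ pointwise. The link~$L$ is \term{fibred} with fibre~$\Sn$ and \term{monodromy}~$f$ if the inclusion of $\Sn=\Sn\times\{0\}$ extends to a homeomorphism from the open book
\[
M_f=\Sn\times[0,1]\,\big/\,(v,1)\sim(f(v),0),\quad (v,t)\sim(v,0)\text{ for }v\in L
\]
onto~$\U\OO$, with $t$ increasing as one crosses~$\Sn$ over an edge from white to black.
\end{definition}

Following~\cite{DL}, we collapse each component of~$L$ to a marked point and consider~$f$ up to isotopy fixing these points. As for any fibre surface, $f$ is then unique, because two product structures on the complement of the fibre give homotopic, hence isotopic, return maps. In particular it does not matter whether~$\Sn$ is smoothed by a small isotopy, and we do not smooth it.

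\subsection{Square tiles and antitwists}
A \term{square-tiled surface} is made of finitely many unit squares, glued along their sides by translations. It is encoded by the permutations $E$ and~$N$ that send a square to its east and north neighbours. It is \term{Ba'cfi-tiled} if $(NE)^2=\id$. A cycle of~$E$ of length~$k$ gives a \term{horizontal cylinder} $\R/k\Z\times[0,1]$. The cycles of~$N$ give the \term{vertical cylinders}.

\begin{definition}\label{D:antitwist}
On a Ba'cfi-tiled surface, choose an integer~$n$, the \term{exponent}, for each horizontal cylinder. The \term{horizontal antitwist} with these exponents is given on each cylinder by
\begin{equation}\label{E:antitwist}
\tau_h(x,y)=\bigl(x+1+(nk-2)y,\ 1-y\bigr).
\end{equation}
It is \term{left-veering} if all exponents are at least~$1$. Exchanging $x$ and~$y$ defines the \term{vertical antitwists}~$\tau_v$, which are \term{right-veering} if all exponents are at least~$1$.
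\end{definition}

This is the definition of~\cite{DL}, written in coordinates. The south side of a square~$q$ is sent to the south side of $NE(q)$ by the formula on the cylinder above it, and to that of $(NE)^{-1}(q)$ by the formula on the cylinder below it. Hence~$\tau_h$ is well defined.

\section{The square tiles of~$\Sn$}\label{S:tiles}

We recall the tiling of~\cite{DL} to which Theorem~\ref{T:main} refers. Orient every edge~$e$ of~$\gamma$ with black on its left. Let $E(e)$ and $N(e)$ be the successors of~$e$ on the counterclockwise boundaries of its black face and of its white face, respectively. Thus $E(e)$ begins where $e$ ends, and $N(e)$ ends where $e$ begins. Around the terminal point of~$e$ one meets
\begin{equation}\label{E:vertex}
e,\quad E(e),\quad NE(e),\quad ENE(e),
\end{equation}
and then $e$ again; at a cone point the list already repeats after two terms. Hence $(NE)^2=\id$.

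The \term{ribbon} of~$e$ is the rectangle $e\times[0,\pi]$ of vectors based on~$e$ that make an angle $\theta\in[0,\pi]$ with its positive tangent. The surface~$\Sn$ is the union of the ribbons. Let us identify a corner of a face with the closed quadrant of vectors pointing into it. Each end of the ribbon of~$e$ consists of two quadrants. We list them by increasing~$\theta$, in terms of the corners adjacent to that end of~$e$, and give them names:
\[
\begin{array}{l|ll}
\text{initial end} & \text{west}=\text{black corner}, & \text{north}=\sigma(\text{white corner}),\\[2pt]
\text{terminal end} & \text{south}=\sigma(\text{white corner}), & \text{east}=\text{black corner}.
\end{array}
\]
Collapsing the arcs $e\times\{0\}$ and $e\times\{\pi\}$ of~$L$ turns the ribbon into a square with these four sides. We identify it with~$[0,1]^2$ so that the positive tangents become~$(0,0)$, the negative tangents become~$(1,1)$, and each side is parametrized affinely in~$\theta$.

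\begin{lemma}\label{L:tiles}
These squares form a Ba'cfi-tiled surface~$S$ with permutations $E$ and~$N$. In particular, horizontal cylinders correspond to black faces and vertical cylinders to white faces. Moreover:
\begin{enumerate}
\item[(a)] $\sigma$ maps the south side of~$e$ onto the north side of~$E(e)$ by a translation;
\item[(b)] the tiling of~$\Sb$ given by the opposite colouring is the image under~$\sigma$ of the tiling of~$\Sn$, with $x$ and $y$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
A black corner lies between some edges $e$ and~$E(e)$, so it is the east side of~$e$ and the west side of~$E(e)$. A white corner lies between some $e$ and~$N(e)$, so its opposite is the north side of~$e$ and the south side of~$N(e)$. These gluings account for all identifications between ribbons. They are translations, since every quadrant is parametrized counterclockwise at constant speed. The rotation~$\sigma$ respects these parameters too.

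The two sides in~(a) are the quadrants that flank the black corner between $e$ and~$E(e)$, so they are opposite. For~(b), exchanging the colours reverses~$e$. The table then shows that $\sigma$ sends the west, north, south and east sides to the south, east, west and north sides, respectively.
\end{proof}

\section{Chords and the proof of Theorem~\ref{T:main}}\label{S:chords}

\subsection{Convex models of the faces}
Cut $\OO$ along~$\gamma$. A face~$F$ becomes a compact disc with $k=k(F)$ corners and a point of order $n=n(F)$. Let $K\subset\R^2$ be a compact, strictly convex region with $m=nk$ corners and smooth sides, invariant under a rotation of order~$n$. Take a drop if $m=1$, a lens if $m=2$, and a regular $m$-gon with slightly bulging sides if $m\geqslant3$. We fix an orientation-preserving diffeomorphism
\[
F\cong K/(\Z/n\Z).
\]
(Identify the two discs near the corners, then along the sides and near the point of order~$n$, and extend over the remaining annulus.) No compatibility between different faces is required.

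An oriented line that meets~$K$ does so in a segment, possibly a single point. Running through this segment at unit speed, and recording the direction, gives a path in~$K\times\Sph^1$. We call this path, and also its projection to~$\U\OO$, a \term{chord}. Chords have the following properties.

\begin{enumerate}
\item[(C1)] \emph{A nonconstant chord starts at a vector entering~$F$, and it lies over the interior of~$F$ except at its two ends.} This is strict convexity.

\item[(C2)] \emph{A vector over the interior of~$F$ lies on exactly one chord, at exactly one time, and a vector entering~$F$ starts exactly one nonconstant chord.} This is clear in~$K\times\Sph^1$. It passes to the quotient because a nontrivial rotation changes the direction of every chord.

\item[(C3)] \emph{The exit time $s(p,u)=\max\{s: p+su\in K\}$ is continuous on~$K\times\Sph^1$.} It is upper semicontinuous because $K$ is compact, and lower semicontinuous because $p+su$ is an interior point for $0<s<s(p,u)$.
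\end{enumerate}

The first vectors of the chords of~$K$ are the pairs $(p,u)$ such that $p\in\partial K$ and $-u$ does not point strictly into~$K$. Over a side they form the closed inward half-circle. Over a corner they form the quadrant of this corner and the two quadrants that flank it. So, for a black face, they fill exactly the ribbons over the sides, glued east to west.

\subsection{The open book}
For $v\in\Sn$, let $b_v$ be the nonconstant chord starting at~$v$ if $v$ enters a black face, and the constant path at~$v$ otherwise. On each ribbon, $b_v$ is just the chord of the adjacent black face with first vector~$v$. By~(C3), it depends continuously on~$v$. Set
\[
\rho^\bullet(v)=\sigma(\text{last vector of }b_v).
\]
This is the first vector of the same chord run backwards, so $\rho^\bullet$ is a continuous involution of~$\Sn$. We call it the \term{reversal} of the black chords. In the same way, the white faces give chords~$w_v$ for $v\in\Sb$ and an involution~$\rho^\circ$ of~$\Sb$. The maps from first to last vectors,
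\[
f^\bullet=\sigma\rho^\bullet:\Sn\to\Sb\qquad\text{and}\qquad f^\circ=\sigma\rho^\circ:\Sb\to\Sn,
\]
are therefore homeomorphisms. Both fix~$L$ pointwise.

\begin{proposition}\label{P:book}
The link~$L$ is fibred with fibre~$\Sn$ and monodromy
\[
f=f^\circ\circ f^\bullet=(\sigma\rho^\circ\sigma)\circ\rho^\bullet.
\]
\end{proposition}

\begin{proof}
For $v\in\Sn$, let $c_v$ be the chord $b_v$ followed by the chord~$w_{f^\bullet(v)}$. This is a path from $v$ to~$f(v)$. Its length~$\ell(v)$ vanishes exactly for $v\in L$, because every other~$v$ enters a black or a white face. The map $\Phi(v,t)=c_v(t\,\ell(v))$ is continuous and descends to a map $M_f\to\U\OO$.

By (C1) and~(C2), the nonconstant chords, each taken without its final time, pass through every vector of $\U\OO\setminus L$ exactly once, and they avoid~$L$. Each of them occurs in exactly one path~$c_v$, since $f^\bullet$ is bijective. Hence $\Phi$ maps $(\Sn\setminus L)\times[0,1)$ bijectively onto $\U\OO\setminus L$. It is the identity on~$L$. So $M_f\to\U\OO$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Over an edge the paths~$c_v$ set off into the black side, as required.
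\end{proof}

\subsection{The reversal is an antitwist}
We use the following standard fact: two homeomorphisms of a compact annulus are isotopic relative to the boundary if they have lifts to the universal cover that agree on both boundary lines \cite[Proposition~2.4 and its proof]{FM}.

\begin{proposition}\label{P:antitwist}
On~$S$, the reversal~$\rho^\bullet$ is isotopic, relative to the horizontal sides, to the horizontal antitwist with exponents~$n(F)$.
\end{proposition}

\begin{proof}
Let $F$ be a black face, with $k$, $n$, $m$ and~$K$ as above. Once the arcs of~$L$ are collapsed, the first vectors of the chords of~$K$ form a cylinder of $m$ squares, which covers the horizontal cylinder of~$F$. The reversal acts on both. Lift it to a map~$\rho$ of the strip $\R\times[0,1]$, in which the square number~$j$, namely $[j,j+1]\times[0,1]$, lies over the side number $j\bmod m$ of~$K$.

On the horizontal sides the chords are constant, so the reversal equals~$\sigma$. By Lemma~\ref{L:tiles}(a), and since $\sigma$ is an involution, we can choose the lift so that
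\[
\rho(x,0)=(x+1,1)\qquad\text{and}\qquad\rho(x,1)=(x-1+d,0)
\]
for some integer~$d$.

To find~$d$, fix a point~$p$ inside the side number~$0$, and turn a vector~$u$ at~$p$ counterclockwise from the positive to the negative tangent. Then $(p,u)$ crosses the square number~$0$ from $(0,0)$ to~$(1,1)$. Meanwhile the far end~$q$ of its chord travels once counterclockwise around~$\partial K$, from $p$ to~$p$. The reversed vector $(q,-u)$ starts as a negative tangent at $\rho(0,0)=(1,1)$, so it starts in the square number~$0$. It moves one square east whenever $q$ passes one of the $m$ corners, and it ends as a positive tangent. It therefore ends at the south-west corner of the square number~$m$. Thus $\rho(1,1)=(m,0)$, that is, $d=m=nk$.

So $\rho$ agrees with formula~\eqref{E:antitwist} on both boundary lines, and the reversal is isotopic to~$\tau_h$ on the cylinder of~$F$, relative to its boundary. These isotopies are stationary on the horizontal sides, so they fit together on~$S$.
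\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:book}, the link is fibred with monodromy $(\sigma\rho^\circ\sigma)\circ\rho^\bullet$. By Proposition~\ref{P:antitwist}, $\rho^\bullet$ is isotopic to the horizontal antitwist with exponents $n(F)\geqslant1$, where $F$ runs over the black faces. Now apply the same proposition to the opposite colouring. By Lemma~\ref{L:tiles}(b), it says that $\sigma\rho^\circ\sigma$ is isotopic to the vertical antitwist with exponents $n(F)\geqslant1$, where $F$ runs over the white faces. Both isotopies are stationary on the vertices of the tiles, which are the marked points.
\end{proof}

\noindent{\bf Example.} On a sphere with cone points of orders $2$, $3$ and~$7$, let $\gamma$ have a single edge, a loop at the first cone point that separates the other two. There is one square, and the two faces are modelled on a bulging triangle and a bulging heptagon. The monodromy is
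$\left(\begin{smallmatrix}-1&0\\5&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)=\left(\begin{smallmatrix}-1&-1\\5&4\end{smallmatrix}\right)$,
of trace~$3$, in agreement with~\cite[Example~3]{DL}.

\section{Gluing polygons and the proof of Theorem~\ref{T:converse}}\label{S:converse}

As in~\cite{DL}, it suffices to read Section~\ref{S:tiles} backwards.

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Let $E$ and $N$ be the permutations of the given surface, and let $\tau_h$ and~$\tau_v$ be the given antitwists. Their two products are conjugate, so we consider $\tau_v\circ\tau_h$.

For every cycle of~$E$, take an oriented black polygon whose sides are labelled counterclockwise by the squares of this cycle. For every cycle of~$N$, take a white polygon labelled in the same way. Glue the two sides that carry the same label, compatibly with the orientations of the polygons. This gives a closed oriented surface with an embedded graph~$\gamma$.

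The edges around a vertex follow one another as in~\eqref{E:vertex}. Since $(NE)^2=\id$, every vertex has valence $4$ or~$2$. Make all corners right angles, so that these vertices become double points and cone points of order~$2$, respectively. Finally, in each polygon place a cone point whose order is the exponent of the corresponding cylinder, a point of order~$1$ being a regular point. This is possible because all exponents are at least~$1$.

Now $\gamma$ is a divide on an oriented orbifold. By Lemma~\ref{L:tiles} its tiled surface is the given one, and by Theorem~\ref{T:main} its monodromy is $\tau_v\circ\tau_h$.
\end{proof}

\end{document}
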